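\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Global amplitude death and the exact window of oscillation death\\ in coupled robust-chaos oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palazzi and Cosenza observed numerically that an additive global coupling can stop the chaotic motion of Shimizu-Morioka oscillators. We prove that this occurs for every initial condition, for any number of identical or nonidentical oscillators, on any strongly connected network. The critical coupling $\epsilon_c$ is explicit; for global coupling it is the harmonic mean of the local relaxation rates. Below $\epsilon_c$, the time-averaged squared amplitude of every globally coupled solution is $O(\epsilon_c-\epsilon)$, uniformly in the system size. For identical chaotic oscillators, almost no solution comes to rest at any other coupling, whereas an arbitrarily small mismatch opens an interval of stable oscillation death. For the random ensemble of Palazzi and Cosenza we determine this interval exactly in the limit of large size: $0.1751\ldots<\epsilon<0.3/\ln 4$.
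\end{abstract}

\maketitle

Devices that put chaos to work, for instance to transmit information \cite{Hayes}, must remain chaotic when their parameters drift. This is the case when the chaos is robust, that is, when it persists without periodic windows on an open set of parameters \cite{Baner}. A simple flow with this property is the Shimizu-Morioka model \cite{Shimizu},
\begin{equation}
\label{SM}
\dot x=y,\qquad \dot y=x(1-z)-by,\qquad \dot z=-a(z-x^2).
\end{equation}
Its region of robust chaos was found numerically by Gallas \cite{Gallas}. The existence of a Lorenz attractor has since been proved with computer assistance \cite{Capinski}, and its domain has been charted in detail \cite{Kazakov}.

One also needs reliable ways of switching such devices off. Coupling can do this through amplitude death or oscillation death, in which the elements settle on a common steady state or on different ones, respectively \cite{Saxena,Koseska}. Analytical conditions are known for limit-cycle oscillators \cite{Ermentrout,Mirollo,Zou}, and a macroscopic description has been given for chaotic populations \cite{DeMonte}. It is also known that heterogeneity can promote order and stability \cite{Shibata,Montanari}.

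For robust-chaos flows, Palazzi and Cosenza \cite{PC} added a term $\epsilon\bar z$ to the third equation in (\ref{SM}), where a bar denotes the mean over the oscillators. Their simulations showed amplitude death at $\epsilon=a$ for identical oscillators with $a=0.375$, $b=0.826$. They also showed oscillation death at $\epsilon=0.2$ for $a_i$ uniformly distributed on $[0.1,0.4]$ and $b_i=1.67a_i+0.2$. To our knowledge neither observation has been proved, and neither the basin of the first state nor the range of the second has been determined.

In this paper we answer both questions analytically. We consider
\begin{equation}
\label{net}
\dot x_i=y_i,\qquad \dot y_i=x_i(1-z_i)-b_iy_i,\qquad
\dot z_i=-a_i(z_i-x_i^2)+\epsilon\sum_{j=1}^N W_{ij}z_j ,
\end{equation}
where $\epsilon>0$ and the matrix $W$ is nonnegative and irreducible. Global coupling corresponds to $W_{ij}=1/N$. Throughout we assume $0<a_i<2b_i$, which includes all the parameters used in Ref.~\cite{PC}. (The slope of $b(a)$ appears there both as $1.57$ and as $1.67$. The choice matters only in Theorem 4, where we take $1.67$, the value given for the random ensemble.)

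We call a stationary state \emph{stable} if all its eigenvalues have negative real parts, and \emph{unstable} if one has a positive real part. Two facts will be used repeatedly.

First, a stationary state with some $z_i<1$ is unstable. Indeed, it has $x_i=y_i=0$, so the variations of these two variables decouple, and $s^2+b_is+z_i-1$ has a positive root.

Second, the initial conditions that converge to unstable stationary states have Lebesgue measure zero. Each such state has a neighborhood in which the trapped forward orbits lie on a center-stable manifold of positive codimension \cite[Theorem III.7]{Shub}. Countably many of these neighborhoods cover all such states, and the flow preserves null sets.

Let $A=\mathrm{diag}(a_i)$ and let $\rho$ denote the spectral radius. The critical coupling is
\begin{equation}
\label{ec}
\epsilon_c=\frac{1}{\rho(A^{-1}W)},\qquad\text{so that}\qquad
\frac1{\epsilon_c}=\frac1N\sum_{i=1}^N\frac1{a_i}\quad\text{for global coupling.}
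\end{equation}
By the Perron-Frobenius theorem there is a positive vector $v$ with $Av=\epsilon_cWv$. For global coupling we take $v_i=1/a_i$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $N$ and every such $W$:}

\emph{(i) If $\epsilon=\epsilon_c$, every solution of (\ref{net}) converges to a stationary state with $x=y=0$ and $z$ proportional to $v$.}

\emph{(ii) If $\epsilon<\epsilon_c$, every solution is bounded for $t\ge0$. The only stationary state with $x=0$ is the origin, which is unstable.}

\emph{(iii) If $\epsilon>\epsilon_c$, every stationary state is unstable. If $z(0)\ge0$ and $z(0)\ne0$, then all $z_i\to\infty$ and all $x_i\to0$ exponentially.}
\medskip

The proof rests on an estimate for one oscillator that uses only a one-sided bound on $\dot z$. The function $V$ below is a shifted version of the Sonin-P\'olya function for linear second-order equations \cite[Sec.~7.31]{Szego}.

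\medskip\noindent\textbf{Lemma 1.} \emph{Let $\dot x=y$ and $\dot y=x(1-z)-by$, with $0<a<2b$. Suppose that $Q=z+k$, for a constant $k\ge0$, satisfies $Q>0$ and $\dot Q\ge a(x^2-Q)$. Put}
\[
c=\frac{2b-a}{4},\qquad m=1+k+c(b-c),\qquad V=x^2+\frac{(y+cx)^2}{Q}.
\]
\emph{Then $\dot V\le-2cV+m^2/a$. Moreover, $\dot V\le-cV$ whenever $Q\ge m^2/c^2$.}
\medskip

\noindent\emph{Proof.} With $\eta=y+cx$ we have $\dot x=\eta-cx$ and $\dot\eta=(m-Q)x-(b-c)\eta$. Writing $\xi=x\eta/Q$ and using $2(b-c)-a=2c$, we obtain
\[
\dot V=-2cx^2-2(b-c)\frac{\eta^2}{Q}+2m\xi-\dot Q\,\frac{\eta^2}{Q^2}
\le-2cV+2m\xi-a\xi^2 .
\]
Now use $2m\xi-a\xi^2\le m^2/a$ for the first claim, and $2|\xi|\le V/\sqrt Q$ for the second. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Let $M=\epsilon W-A$, and let $x^2$ be the vector with entries $x_i^2$. Then
\begin{equation}
\label{duhamel}
z(t)=e^{tM}z(0)+\int_0^te^{(t-t')M}Ax^2(t')\,dt' .
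\end{equation}
The matrix $M$ is irreducible and nonnegative off the diagonal. Hence $e^{tM}\ge0$, and $e^{-\mu t}e^{tM}$ converges to a positive rank-one matrix, where $\mu$ is the leading eigenvalue of $M$. Since $Mv=(\epsilon-\epsilon_c)Wv$, the sign of $\mu$ is that of $\epsilon-\epsilon_c$.

Suppose $\epsilon\le\epsilon_c$. Choose $K\ge0$ such that $Q=z+Kv$ is positive at $t=0$. The equation
\[
\dot Q=MQ+Ax^2+K(\epsilon_c-\epsilon)Wv
\]
shows that $Q$ remains positive, and therefore that $\dot Q_i\ge a_i(x_i^2-Q_i)$. By Lemma 1, all the $V_i$ are bounded. This bounds $x$. Equation (\ref{duhamel}) then bounds $z$ on finite intervals, and $(y_i+c_ix_i)^2\le Q_iV_i$ does the same for $y$. Thus the solution is global. If $\epsilon<\epsilon_c$, then $\mu<0$ and these bounds are uniform in time. Also $M$ is invertible, so a stationary state with $x=0$ has $z=0$. This proves (ii).

Let $\epsilon=\epsilon_c$, so that $e^{tM}$ tends to a positive matrix whose range is spanned by $v$. If $\int_0^\infty x_j^2\,dt$ were infinite for some $j$, Eq.~(\ref{duhamel}) would force $z_i\to\infty$ for every $i$. By Lemma 1, $V_j\ge x_j^2$ would then decay exponentially, a contradiction. Hence every $x_j$ is square integrable. Dominated convergence in (\ref{duhamel}) shows that $z$ tends to a multiple of $v$. Consequently $\dot x$ and $\ddot x$ are bounded, and square integrability gives $x\to0$ and then $y=\dot x\to0$. This proves (i).

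Let $\epsilon>\epsilon_c$, and let $\nu>0$ be a left Perron vector of $M$. A stationary state satisfies $\mu\,\nu^Tz+\nu^TAx^2=0$. Thus some $z_i\le0$, and the state is unstable. Finally, if $z(0)\ge0$, then $z(t)\ge e^{tM}z(0)\ge0$. Lemma 1 applies with $k=1$, and the solution is global as before. For $z(0)\neq0$ each $z_i$ grows at least as $e^{\mu t}$, so each $V_i$ decays exponentially. $\square$
\medskip

For identical, globally coupled oscillators, $\epsilon_c=a$ and all the $v_i$ are equal. Part (i) thus shows that the synchronized death found in Ref.~\cite{PC} is reached from the whole phase space. It also shows that a heterogeneous system has its own coupling at which all the $x_i$ and $y_i$ vanish. Part (iii) corrects the statement in Ref.~\cite{PC} that all three variables diverge for $\epsilon>a$.

From now on the coupling is global. The next result shows that the suppression degrades only gradually when $\epsilon$ is set below its critical value.

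\medskip\noindent\textbf{Theorem 2.} \emph{Let the $(a_i,b_i)$ lie in a compact subset of $\{0<a<2b\}$. There is a constant $C$, depending only on this set, such that for all $N$ and all $\epsilon<\epsilon_c$ every solution eventually satisfies $|x_i|,|y_i|,|z_i|\le C$, and}
\[
\limsup_{T\to\infty}\frac1T\int_0^T\overline{x^2+y^2}\;dt\le C(\epsilon_c-\epsilon).
\]

\noindent\emph{Proof.} Let $\delta=1-\epsilon/\epsilon_c$, $Q_i=z_i+1/a_i$ and $q=\overline{Q/a}$. Then
\begin{equation}
\label{q}
\dot Q_i=a_i(x_i^2-Q_i)+\epsilon\bar Q+\delta,\qquad \dot q=\overline{x^2}-\delta\bar z .
\end{equation}
Since $z(t)\ge e^{tM}z(0)\to0$, eventually all $Q_i>0$. By Lemma 1, eventually all $V_i\le C$. Also $\bar z\ge a_{\min}q-1/\epsilon_c$, so $\dot q\le C$.

We claim that eventually $q\le C$. For $\delta\ge1/2$ this follows from $\dot q\le C-a_{\min}q/2$. For $\delta<1/2$ we have $\epsilon\ge a_{\min}/2$, and
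\[
Q_i(t)\ge\epsilon e^{-a_i}\int_{t-1}^t\bar Q\,dt'\ge C^{-1}q(t)-C .
\]
Hence there is a uniform $q_0$ such that $q\ge q_0$ implies $\bar z\ge1$ and $Q_i\ge m_i^2/c_i^2$ for all $i$. At such times $\Psi=q+\overline{V/c}$ satisfies $\dot\Psi\le\overline{x^2}-\delta-\bar V\le-\delta$. Since $q\le\Psi\le q+C$, the claim follows.

The first equation in (\ref{q}) now bounds each $Q_i$, and hence each $y_i$. Averaging the second equation over time gives the estimate for $\overline{x^2}$. The estimate for $\overline{y^2}$ follows by averaging $\frac{d}{dt}(x_iy_i+b_ix_i^2/2)=y_i^2-(z_i-1)x_i^2$. $\square$
\medskip

To see whether the motion can stop altogether for $\epsilon<\epsilon_c$, we look for stationary states with all $z_i\ge1$, since the others are unstable. With $h=\epsilon\bar z$, they are given by
\begin{equation}
\label{OD}
y_i=0,\qquad z_i=\max\Big(1,\frac h{a_i}\Big),\qquad x_i^2=\max\Big(0,1-\frac h{a_i}\Big),\qquad
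\frac1\epsilon=\frac1N\sum_{i=1}^N\frac1{\min(h,a_i)} .
\end{equation}
The last equation has a unique root $h\in(0,a_{\max})$, which increases to $a_{\max}$ as $\epsilon\uparrow\epsilon_c$. We say that oscillator $i$ is \emph{on} if $a_i>h$, and \emph{off} otherwise. The states (\ref{OD}) differ only in the signs of the $x_i$, and by symmetry they have the same spectrum.

The Jacobian is block diagonal plus a matrix of rank one, so its characteristic polynomial is
\begin{equation}
\label{char}
\big[1-\epsilon\bar\chi(s)\big]\prod_{i=1}^NP_i(s).
\end{equation}
Dropping the index, the block polynomials and the response functions are
\begin{align*}
&\text{on:}&&P=s(s+a)(s+b)+2(a-h),&&\chi=s(s+b)/P,\\
&\text{off:}&&P=(s+a)(s^2+bs+h/a-1),&&\chi=1/(s+a).
\end{align*}
An off block is stable if $a\ne h$. By the Routh-Hurwitz criterion, an on block is stable if and only if
\begin{equation}
\label{phi}
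h>\varphi:=a-\tfrac12ab(a+b).
\end{equation}

\noindent\textbf{Theorem 3.} \emph{(i) Let the oscillators be identical, with $b(a+b)\le2$. For every $\epsilon\ne a$, all stationary states are unstable, and almost no solution converges.}

\emph{(ii) Let $a_i\le b_i/2$ for all $i$, and let $\epsilon<\epsilon_c$. The states (\ref{OD}) are stable if at most half of the oscillators are on, and if $h\ne a_i$ and $h\ge a_i(1-b_i^2/10)$ for all $i$. In particular, if at most half of the $a_i$ equal $a_{\max}$, they are stable on a nonempty interval $\epsilon_1<\epsilon<\epsilon_c$.}
\medskip

The condition in (i) says that the nonzero fixed points of (\ref{SM}) are not stable, and it holds at the parameters of Ref.~\cite{PC}. For identical chaotic oscillators, death therefore requires exact tuning. By (ii), an arbitrarily small mismatch removes this requirement, already for $N=2$.

For the proof, define for $\omega>0$
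\[
d(a)=\frac{\omega^2}{a(a^2+\omega^2)} ,
\]
which decreases with $a$. An off oscillator has $\re\chi(i\omega)=1/a-d(a)$.

\medskip\noindent\textbf{Lemma 2.} \emph{An on oscillator with a stable block and $a\le b/2$ satisfies $\re\chi(i\omega)\le1/a+d(a)$, provided that $\omega^2\le a^2/3$ or $h\ge a(1-b^2/10)$.}
\medskip

\noindent\emph{Proof.} We have $1/\chi(i\omega)=\alpha+i\beta$, where
\begin{equation}
\label{ab}
\alpha=a-\kappa,\qquad\beta=\omega-\frac{\kappa b}{\omega},\qquad\kappa=\frac{2(a-h)}{b^2+\omega^2}.
\end{equation}
With $r=\omega^2/a^2$, the claim reads $a\,\re\chi\le(1+2r)/(1+r)$. Note that
\[
\Big(a-\frac{\omega^2}{b}\Big)\alpha=\alpha^2-\frac\omega b\alpha\beta\le\Big(1+\frac{\omega^2}{4b^2}\Big)(\alpha^2+\beta^2).
\]
For $r\le1/3$ this gives $a\,\re\chi\le(1+r/16)/(1-r/2)\le(1+2r)/(1+r)$. For $r>1/3$ the hypothesis on $h$ gives $\kappa\le a/5$, so $a\,\re\chi\le a/\alpha\le5/4\le(1+2r)/(1+r)$. $\square$

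\medskip\noindent\emph{Proof of Theorem 3.} (i) The case $\epsilon>a$ is covered by Theorem 1. For $\epsilon<a$, Eq.~(\ref{OD}) gives $h=\epsilon$, and all oscillators are on. Then (\ref{char}) has the factor $s(s+a')(s+b)+2a'$, with $a'=a-\epsilon$. This cubic has roots with positive real part because $b(a'+b)<2$.

(ii) All blocks are stable by (\ref{phi}), so $\bar\chi$ is analytic for $\re s\ge0$ and vanishes at infinity. The off oscillators are at least as numerous as the on ones and have larger values of $d$. Lemma 2 therefore gives $\re\bar\chi(i\omega)\le\overline{1/a}=1/\epsilon_c$. By the maximum principle, $\re\bar\chi\le1/\epsilon_c<1/\epsilon$ for all $\re s\ge0$, so (\ref{char}) has no zero there. The last assertion follows because $h\uparrow a_{\max}$ as $\epsilon\uparrow\epsilon_c$. $\square$
\medskip

We now turn to the heterogeneous ensemble of Ref.~\cite{PC}. The $a_i$ are independent and uniform on $[0.1,0.4]$, and $b=pa+0.2$ with $p=1.67$. Define the decreasing function
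\[
L(h)=\int_{0.1}^{0.4}\frac{da}{\min(h,a)},\qquad\text{so that}\qquad L(h)=\ln(10h)+\frac{0.4}h-1\quad\text{for }0.1\le h\le0.4 .
\]
As $N\to\infty$, almost surely $\epsilon_c\to\epsilon_\infty=0.3/\ln4$. For $\epsilon<\epsilon_\infty$, the root $h_N$ of (\ref{OD}) tends to the solution of $L(h)=0.3/\epsilon$.

In this ensemble $\varphi(a)=0.98a-0.434a^2-2.22945a^3$. Its maximum over $a>0$ is attained at $a=0.323\ldots$, and we put
\[
h_H=\max_{a>0}\varphi(a)=0.1961\ldots,\qquad \epsilon_H=\frac{0.3}{L(h_H)}=0.1751\ldots,\qquad\text{while}\qquad\epsilon_\infty=0.2164\ldots
\]

\noindent\textbf{Theorem 4.} \emph{Fix $\epsilon>0$. The following statements hold with probability tending to one as $N\to\infty$.}

\emph{(i) If $\epsilon_H<\epsilon<\epsilon_\infty$, the states (\ref{OD}) are stable, and all other stationary states are unstable.}

\emph{(ii) If $\epsilon<\epsilon_H$ or $\epsilon>\epsilon_\infty$, all stationary states are unstable, and almost no solution converges.}
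\medskip

As in the analysis of limit-cycle populations by Mirollo and Strogatz \cite{Mirollo}, we separate the individual modes from the collective ones. For $h>h_H$ the individual blocks are stable by (\ref{phi}). The difficulty is to exclude a collective instability all the way down to $h_H$, where a pole of $\chi$ reaches the imaginary axis. Set
\[
F(s)=\int_{0.1}^{0.4}\chi(s,a)\,da .
\]

\noindent\textbf{Lemma 3.} \emph{Let $h_H<h<0.4$ and $\omega\ge0$. If $F(i\omega)$ is real, then $F(i\omega)<L(h)$.}
\medskip

\noindent\emph{Proof.} We have $F(0)=\ln(10h)<L(h)$. For $\omega>0$, write $w=\omega^2$ and $\ell=0.4-h$, and note that $h>0.196$ and $\ell<0.204$.

\emph{Low frequencies.} If $\omega\le0.1$, Lemma 2 applies to all the on oscillators. Since $w/(2a^3)\le d(a)\le w/a^3$ for $a\ge0.1$,
\[
\re F\le\ln4+w\int_{0.196}^{0.4}\frac{da}{a^3}-\frac w2\int_{0.1}^{0.196}\frac{da}{a^3}<\ln4<L(h).
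\]

\emph{The remaining range.} Let $\omega>0.1$, and let $F(i\omega)$ be real. The off oscillators have $\im\chi<0$, so $\beta<0$ in (\ref{ab}) for some on oscillator. This means that $h<a-\frac w2(b+w/b)$ for some $a\le0.4$. In particular $\omega^3<0.204$, and then the right-hand side increases with $a$. Evaluating it at $a=0.4$, $b=0.868$ gives
\begin{equation}
\label{range}
\ell>0.434w+0.576w^2,\qquad\text{and hence}\qquad w<0.328 .
\end{equation}

For the on oscillators write $\chi(i\omega,a)=(b+i\omega)/G(a)$, where $G=P/(i\omega)$. As a function of $a$,
\[
G=R_0+(R_1-i\gamma)u+pu^2,\qquad u=a-a_0,
\]
with
\[
\gamma=\frac{2-2.67w}{\omega},\quad a_0=\frac{2h+0.2w}{2-2.67w}>h,\quad b_0=pa_0+0.2,\quad R_0=a_0b_0-w,\quad R_1=2b_0-0.2 .
\]
The relation $\im G(a_0)=0$ reads $w=2(a_0-h)/(a_0+b_0)$. Since $h>\varphi(a_0)$, it follows that $R_0>0$, that is, $b_0(b_0-0.2)>1.67w$. Also, by (\ref{range}),
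\[
a_0<\frac{0.8-0.668w-1.152w^2}{2-2.67w}<0.425,
\]
where the last step holds because $1.152w^2-0.46675w+0.05$ has no real root. Thus
\begin{equation}
\label{b0}
0.1+1.29\,\omega<b_0<0.91 .
\end{equation}

\emph{Rotation of the response.} When $R_0$ is small, $\chi$ has a nearby pole. We rotate $\chi$ so that this pole contributes only an angle to the real part of the integral. Define real numbers $\theta$ and $B$ by $(1-i\theta)(b_0+i\omega)=iB(R_1-i\gamma)$, and put $\tau=\theta+2B$. Then, exactly,
\begin{equation}
\label{rot}
(1-i\theta)\chi=iB\,\frac{G'}{G}+p(1-i\tau)\frac uG .
\end{equation}
With $n=2-0.67w>1.78$ and $\Delta=nb_0-0.2w>0$, one finds
\[
B=\frac{\omega(b_0^2+w)}{\Delta},\qquad
\theta=\frac{\omega(2-2.67w-2b_0^2+0.2b_0)}{\Delta},\qquad
\tau=\frac{\omega(n+0.2b_0)}{\Delta}.
\]
These quantities satisfy
\begin{equation}
\label{three}
0<B\le\omega\,\frac{0.83+w}{1.82-0.81w},\qquad\theta\ge-\frac\omega4,\qquad0<\tau<0.8 .
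\end{equation}
For the first bound, $B$ increases with $b_0$ when $b_0^2>1.67w$, so we may insert $b_0=0.91$. For the second, $2-2.67w-2b_0^2+0.2b_0+\Delta/4$ decreases with $w$ and is concave in $b_0$. At $w=0.328$ it is positive both for $b_0=0$ and for $b_0=0.91$. For the third, (\ref{b0}) gives $\tau\le1.103\,\omega/(1.29\,\omega+0.063)$, and $\omega<0.573$.

The real part of the first term in (\ref{rot}) integrates over $[h,0.4]$ to $B[\arg G(h)-\arg G(0.4)]$. Here the principal argument is continuous, because $G$ meets the real axis only at $R_0>0$. We claim that the bracket is less than $\pi$. If $a_0\ge0.4$, both arguments lie in $[0,\pi)$. Otherwise write
\[
G=u(X-i\gamma),\qquad X=R_0/u+R_1+pu .
\]
The bracket equals $\pi+\arg(X(h)-i\gamma)-\arg(X(0.4)-i\gamma)$, which is less than $\pi$ because $X(h)<R_1<X(0.4)$.

The real part of the second term in (\ref{rot}) is
\[
p\,\frac{X+\tau\gamma}{X^2+\gamma^2}\le p\,\frac{\tau+\sqrt{1+\tau^2}}{2\gamma}\le\frac{1.74}{\gamma}.
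\]
For the off oscillators, $\re[(1-i\theta)\chi]=(a-\theta\omega)/(a^2+w)\le a/(a^2+w)+1/4$. Since $F$ is real, $F=\re[(1-i\theta)F]$. Adding the three contributions, we get $F\le U(h,\ell,\omega)$, where
\[
U(h,\ell,\omega)=\pi\omega\,\frac{0.83+w}{1.82-0.81w}+\frac{1.74\,\ell\,\omega}{2-2.67w}
+\frac12\ln\frac{h^2+w}{0.01+w}+\frac{h-0.1}{4}.
\]

\emph{Comparison with $L$.} The function $U$ increases with $h$ and with $\ell$, regarded as independent variables. It is also convex in $\omega$ on $[0.1,0.573]$. Indeed, its first two terms are power series in $\omega$ with nonnegative coefficients. The third has second derivative $\psi(h^2)-\psi(0.01)$, where $\psi(\sigma)=(\sigma-w)/(\sigma+w)^2$. This is nonnegative, since $\psi$ increases on $(0,w]$ and is nonnegative exactly for $\sigma\ge w$.

It is therefore enough to compare $U$ with $L$ at the two ends of the frequency range. At the lower end,
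\[
U(0.4,0.204,0.1)<1.31<\ln4<L(h).
\]
For the upper end we divide the range of $h$ into four intervals $[h_0,h_1]$. On each of them, (\ref{range}) gives $w<w_1$, with the following values:
\[
\begin{array}{c|c|c|c}
[h_0,h_1]&\;w_1\;&\;U(h_1,\,0.4-h_0,\,\sqrt{w_1})\;&\;L(h_1)\;\\ \hline
[0.196,\,0.215]&0.328&<1.602&>1.625\\
{[0.215,\,0.245]}&0.304&<1.509&>1.528\\
{[0.245,\,0.300]}&0.265&<1.390&>1.431\\
{[0.300,\,0.400]}&0.186&<1.235&>1.386
\end{array}
\]
In every case $F\le U<L(h_1)\le L(h)$. $\square$

\medskip\noindent\emph{Proof of Theorem 4.} (i) The limiting value $h$ lies in $(h_H,0.4)$. For $\re s\ge0$, the function $\chi(s,a)$ is bounded uniformly in $s$, in $a$, and in values of $h$ near this limit. Away from $s=0$, this follows from (\ref{phi}) and the decay at infinity. Near $s=0$, the term $2(a-h)/[s(s+b)]$ in $1/\chi$ has argument at most $2\pi/3$ in modulus, so $|1/\chi|\ge a/2-|s|$. By dominated convergence, $F$ is jointly continuous in $(s,h)$. It is analytic for $\re s>0$ and vanishes at infinity.

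By Lemma 3 and conjugation symmetry, $\Lambda-F$ has no zero on the imaginary axis for any $\Lambda\ge L(h)$. Its number of zeros in the right half-plane is therefore independent of $\Lambda$, and this number is zero for large $\Lambda$. Hence $|L(h)-F|$ is bounded away from zero on $\re s\ge0$.

As functions of $a$, the real and imaginary parts of $\chi$ are bounded and piecewise rational of bounded degree. They thus have uniformly bounded variation. The Glivenko-Cantelli theorem and $h_N\to h$ then give $0.3\,\bar\chi\to F$ uniformly on $\re s\ge0$, almost surely. Since $L(h)=0.3/\epsilon$, the first factor in (\ref{char}) has no zero there for large $N$.

The blocks are stable as well. We have $h_N>h_H$ for large $N$, and $h_N=a_j$ has probability zero because $\sum_i1/\min(a_j,a_i)$ is strictly decreasing in $a_j$.

(ii) The case $\epsilon>\epsilon_\infty$ follows from Theorem 1. Let $\epsilon<\epsilon_H$, so that $h<h_H$. Choose a closed interval $I\subset(0.1,0.4)$ on which $\varphi>h$. For $a\in I$ and $h_N$ near $h$, the cubic $P(s,a)$ has a simple nonreal root in a fixed compact subset of $\re s>0$. We must show that the coupling cannot stabilize all of these modes.

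With probability tending to one, the following two events occur.
\begin{itemize}
\item Two of the parameters, say $a_1$ and $a_2$, lie in $I$ within $N^{-1.9}$ of each other. This is the birthday problem, with order $N$ points in order $N^{1.9}$ cells.
\item No interval of length $N^{-1.6}$ contains three of the $a_j$. The expected number of such triples is $O(N^{-0.2})$.
\end{itemize}
Let $\lambda$ be the root just described for $a_1$, and consider the circle $|s-\lambda|=N^{-1.8}$. On this circle,
\[
\chi_1+\chi_2=\frac{2\varrho+o(1)}{s-\lambda},\qquad\varrho=\frac{\lambda(\lambda+b_1)}{\partial_sP(\lambda,a_1)},
\]
with $\varrho$ bounded away from zero. For any other on oscillator,
\[
P(s,a_j)-P(s,a_1)=(a_j-a_1)\,s\,\big[2.67s+p(a_j+a_1)+0.2+2/s\big],
\]
and the bracket has real part at least $0.2$. Since $P(s,a_1)=O(N^{-1.8})$, we get $|\chi_j|\le C/|a_j-a_1|$. The off oscillators have $|\chi_j|\le10$. By the second event, $\sum_{j\ge3}|\chi_j|=O(N^{1.6}\ln N)$.

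The pair, whose contribution is of order $N^{1.8}$, therefore dominates, and $1-\epsilon\bar\chi$ has winding number $-1$ along the circle. The product $\prod_iP_i$ has at least two zeros inside it. Hence (\ref{char}) has a zero inside the circle, and the states (\ref{OD}) are unstable. $\square$
\medskip

The value $\epsilon=0.2$ simulated in Ref.~\cite{PC} lies inside the window. There $L(h)=1.5$, so $h\approx0.257$. About $52\%$ of the oscillators are off, with $x_i=0$ and $1<z_i<2.58$. The rest are on, with $z_i=1$ and $0<|x_i|<0.60$. The accumulations at $x=0$ and at $z=1$, interpreted in Ref.~\cite{PC} as one large cluster at $(0,0,1)$, thus belong to two complementary groups of oscillators.

In summary, additive coupling stops a network of Shimizu-Morioka oscillators from every initial condition at the critical value (\ref{ec}), whatever its size and heterogeneity. For global coupling, the residual mean-square amplitude vanishes at least linearly as this value is approached from below. Identical chaotic oscillators generically come to rest only at the critical value. Mismatch creates an interval of stable oscillation death, and we have found both ends of this interval for the ensemble in which the phenomenon was first observed.

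The stability established in Theorems 3 and 4 is local. A natural problem for future work is the size of the basins of the states (\ref{OD}), and in particular whether they attract almost every initial condition when $\epsilon$ is slightly below $\epsilon_c$.

\end{document}
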